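# Reduced TBA equations and the critical length of the AdS₅×S⁵ mirror model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the simplified ground-state TBA equations of the AdS₅×S⁵ mirror model to one Liouville-type differential equation with a contracting remainder. This proves existence and uniqueness of the solution near the asymptotic one, at any coupling if the twist is small or the length is large. At small twist or weak coupling the solution exists precisely for $L\ge L_c$, where $L_c=2+2g^2|\sin\frac h2|+\dots$, and the energy is singular at $L_c$.

## 1. Introduction

The finite-size spectral problem of AdS/CFT has been reformulated several times since the mirror TBA equations were derived [1–3]. First, Arutyunov and Frolov [4] evaluated the dressing contribution to the simplified equations and removed the infinite sums over $w$- and $vw$-strings. Second, Balog and Hegedűs [5] removed the remaining infinite sums. Finally, the problem was expressed through finitely many functions [6, 7] and then through the quantum spectral curve [8], which has recently been expanded systematically at strong coupling [9].

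These developments change the form of the equations, which are then solved by expansions or numerically. To our knowledge, no existence or uniqueness theorem is available for any of them at finite coupling away from the BPS solution. The known theorems for the Bose gas [10] and for relativistic models [11, 12] concern finitely many Y-functions and integrable kernels. The mirror model has infinitely many Y-functions, and its dressing kernel grows logarithmically.

There are also signs that a solution can fail to exist. Frolov and Suzuki [13] found that the leading ground-state energy with a fermionic twist $h$ diverges at length $L=2$, and the same happens for other twists [14, 15]. For an open-string model, Bajnok et al. [16] derived a lower bound on the TBA energy from the asymptotics of the Y-functions, and saw the numerical solution break down near it. In the $\gamma$-deformed theory the $L=2$ dimension is complex [17, 18], as expected for a field below the Breitenlohner–Freedman bound [19].

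In this note we take the simplification of [4] far enough to solve the equations with controlled errors. The first step is to show that, after the auxiliary functions are eliminated, the only unbounded interaction between $Q$-particles depends just on their mirror energies $t,t'$. Its kernel is $(t-t')_+$, so it is inverted by a second derivative.

The second step is to prescribe the dimension $\Delta=L+E$ and compute $L$. The differential equation then obeys a maximum principle, and iteration converges uniformly down to $\Delta=2$. That $\Delta$ governs the asymptotics of $Y_Q$ is known [16, 20], and $\Delta$ is also used as an input in the dual fishnet TBA of [20]. Our proof of the bound $\Delta\ge2$ follows the idea of [16]. The new results are the reduction, existence and uniqueness, the proof that the bound is attained, and the location of the critical length.

Section 2 states the results. The three appendices contain the proofs.

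## 2. Reduced TBA equations

We start from the equations of [4], with $g=\sqrt\lambda/2\pi$. The rapidity is rescaled so that the $y$-particles live on $I=[-2g,2g]$. We write $(f\star K)(v)=\int du\,f(u)K(u,v)$, and $\hat\star$ when the integral is over $I$. The kernels are listed in appendix A. Put $h_\alpha=(-1)^\alpha h$ for $\alpha=1,2$, and

$$\Lambda_Q=\log(1+Y_Q),\qquad \mathcal L_\pm=\sum_\alpha\log\Big(1-\frac{e^{ih_\alpha}}{Y^{(\alpha)}_\pm}\Big),\qquad \mathcal L_M=\sum_\alpha\log\Big(1+\frac1{Y^{(\alpha)}_{M|vw}}\Big).$$

With $\alpha$ suppressed and $Y_{0|w}=Y_{0|vw}=0$, the equations are the following.

- $M|w$-strings:
$$\log Y_{M|w}=\log(1+Y_{M-1|w})(1+Y_{M+1|w})\star s+\delta_{M1}\log\frac{1-e^{ih_\alpha}/Y_-}{1-e^{ih_\alpha}/Y_+}\,\hat\star\, s. \tag{2.1}$$

- $M|vw$-strings:
$$\log Y_{M|vw}=\log\frac{(1+Y_{M-1|vw})(1+Y_{M+1|vw})}{1+Y_{M+1}}\star s+\delta_{M1}\log\frac{1-e^{-ih_\alpha}Y_-}{1-e^{-ih_\alpha}Y_+}\,\hat\star\, s. \tag{2.2}$$

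- $y$-particles:
$$\log Y_\pm=-\frac12\sum_Q\Lambda_Q\star(K_Q\mp K_{Qy})+\sum_M\log\frac{1+1/Y_{M|vw}}{1+1/Y_{M|w}}\star K_M. \tag{2.3}$$

- $Q$-particles with $Q\ge2$:
$$\log Y_Q=\big[\mathcal L_{Q-1}-\log(1+1/Y_{Q-1})(1+1/Y_{Q+1})\big]\star s. \tag{2.4}$$

- The $Q=1$ particle:
$$\begin{aligned}\log Y_1&=\mathcal L_-\,\hat\star\, s-\log(1+1/Y_2)\star s-\check\Delta\star s,\\ \check\Delta&=L\check{\mathcal E}+(\mathcal L_-+\mathcal L_+)\,\hat\star\,\check K+\sum_M\mathcal L_M\star\check K_M+2\sum_Q\Lambda_Q\star\check K^\Sigma_Q .\end{aligned} \tag{2.5}$$

The energy and the dimension are

$$E=-\sum_Q\int\frac{d\tilde p_Q}{2\pi}\,\Lambda_Q,\qquad \Delta=L+E. \tag{2.6}$$

We take $L$ and $h$ real, with $\sigma=|\sin\frac h2|\ne0$. To a pair $(Q,u)$ we attach

$$r=\sqrt{u^2+Q^2},\qquad t=\tilde{\mathcal E}_Q(u)=2\,\mathrm{arcsinh}\frac{\sqrt{Q^2+\tilde p_Q^2}}{2g}\ \ge\ t_1=2\,\mathrm{arcsinh}\frac1{2g}.$$

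The equations need boundary conditions at large $M$ and $Q$, because their local form does not see the chemical potentials of the strings. We impose them by comparison with the asymptotic solution of [13],

$$Y_{M|w}=Y_{M|vw}=M(M+2),\qquad Y_\pm=1,\qquad Y_Q=16\sigma^2Q^2e^{-Lt}, \tag{2.7}$$

which also fixes the branches of the logarithms. Write $Y_{M|w}=M(M+2)e^{w_M}$ and $Y_{M|vw}=M(M+2)e^{v_M}$, and introduce the norms

$$|f|_p=\sup_{Q,u}\,r^{-p}|f_Q(u)|,\qquad \|f\|_p=\sup_M\,(M+1)^{-p}\max\Big\{\|f_M\|_{L^\infty},\frac{\|f_M\|_{L^1}}{M+1}\Big\}.$$

We call a solution *small* if $Y_Q>0$ and, for both values of $\alpha$,

$$|\log Y_Q|_{1/2}<\infty,\qquad \|w\|_0\le c_1,\qquad \|v-w\|_0\le c_1\sigma,\qquad |\Lambda|_{-2}\le c_2\sigma. \tag{2.8}$$

Finiteness of the energy is not assumed.

**Main result.** Fix any $g_0>0$. There are positive constants $c_1,c_2,\varepsilon_0,C$ such that the following statements hold for $0<g\le g_0$. These constants, and those implied by $O(\cdot)$, depend only on $g_0$.

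**(i) Reduction.** In the class (2.8), eqs. (2.1)–(2.3) determine all auxiliary functions uniquely in terms of $\Lambda$. The remaining equations are equivalent to

$$Y_Q(u)=16\sigma^2Q^2\,e^{-2t+\phi(t)+R_Q(u)}, \tag{2.9}$$

$$\phi''(t)=\sum_Q\int\frac{d\tilde p_Q}{2\pi}\,\delta(t-\tilde{\mathcal E}_Q)\log(1+Y_Q),\qquad\phi(0)=0, \tag{2.10}$$

together with $\phi'(0)=2-L$ and $R=\mathcal R[\Lambda]$. The functional $\mathcal R$ is given in (B.8). It satisfies $\mathcal R[0]=0$ and

$$\big|\mathcal R[\Lambda]-\mathcal R[\hat\Lambda]\big|_\gamma\le \frac C\sigma\,|\Lambda-\hat\Lambda|_{\gamma-2},\qquad\gamma=0,\tfrac12 . \tag{2.11}$$

**(ii) Uniqueness.** For each $L$ there is at most one small solution. Its energy is finite, and $\Delta=2-\phi'(\infty)\ge2$.

**(iii) Existence.** Let $\Delta\ge2$ satisfy

$$\varepsilon\equiv\sigma g^4e^{-(\Delta-2)t_1}\le\varepsilon_0. \tag{2.12}$$

Then there is exactly one length $L=L(\Delta)$ with a small solution of dimension $\Delta$. The function $L(\Delta)$ is continuous, strictly increasing and unbounded.

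The solution is obtained by iteration. Start from $R=0$, solve (2.9), (2.10) with $\phi'(\infty)=2-\Delta$, replace $R$ by $\mathcal R[\Lambda]$, and repeat. After $n$ replacements the relative error in $E$ is at most $(C\varepsilon)^{n+1}$.

**(iv) Energy.** Let $P(L)=16\sigma^2\sum_QQ^2\int\frac{d\tilde p}{2\pi}e^{-L\tilde{\mathcal E}_Q}$, so that $-P(L)$ is the Lüscher energy of [13]. The solutions in (iii) obey

$$(1-C\varepsilon)\,P(L)\le -E\le(1+C\varepsilon)\,P(\Delta), \tag{2.13}$$

$$(\Delta-2)^2=(L-2)^2-4\sigma^2g^4e^{-(L-2)t_1}\big[1+O(\varepsilon)+O(L-2)\big]. \tag{2.14}$$

**(v) Critical length.** Suppose $\sigma g^4\le\varepsilon_0$. Then a small solution exists if and only if $L\ge L_c$, where

$$L_c=2+2\sigma g^2+4\sigma^2g^4\log g+O(\sigma^2g^4). \tag{2.15}$$

At $L=L_c$ one has $\Delta=2$ exactly, and the right derivative of $E(L)$ is $+\infty$.

We add several comments. The first step of the iteration is the single explicit equation

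$$\phi''=\frac{g^2\sinh t}{\pi}\sum_{1\le Q<\rho}\frac{\log\big(1+16\sigma^2Q^2e^{\phi-2t}\big)}{\sqrt{\rho^2-Q^2}},\qquad\rho=2g\sinh\frac t2. \tag{2.16}$$

It contains no convolutions and no auxiliary functions. It nevertheless gives the energy at fixed $\Delta$ with relative error $O(\varepsilon)$, including at the critical point. At large $t$ its averaged form is the Liouville equation $\phi''=2\sigma^2g^4e^\phi$.

Condition (2.12) holds for any $g$ and $h$ once $\Delta$ is large. The hypothesis of (v) holds at any coupling for small twist, and for every twist, including $h=\pi$, at weak coupling. In particular,

$$L_c=2+\frac{\lambda}{4\pi^2}\,|h|+O(h^2),$$

with a coefficient that is exact in $\lambda$.

The result explains the divergence found in [13]. If $\sigma g^2\to0$ with $(L-2)/(2\sigma g^2)\to x>1$, then (2.14) gives

$$\frac{\Delta-2}{2\sigma g^2}\to\sqrt{x^2-1}.$$

The pole $P(L)\simeq2\sigma^2g^4/(L-2)$ is the first correction in the large-$x$ expansion of this square root. The solution ends before the pole is reached. Continuing the square root formally to $L=2$ gives $\Delta=2\pm2i\sigma g^2$. For $h=\pi$ this agrees with the one-loop term $\pm8iS_+S_-(g/2)^2$ of [17, 18] at $|S_+S_-|=1$. This comparison is only a check, since we do not construct complex solutions.

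Our results concern the ground state, and uniqueness and non-existence refer to the class (2.8). The weaker statement $L>2$ needs no smallness, see appendix B.4. Existence outside the region (2.12) remains open.

## Appendix A. Kernels

### A.1 Definitions and elementary bounds

Below, $C$ may change from line to line, $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$. Let $z=u+iQ$, and choose the branch $\sqrt{z^2-4g^2}\sim z$. In our normalization the quantities of [4] are

$$s(u)=\frac1{4\cosh\frac{\pi u}2},\qquad K_Q(u)=\frac{Q}{\pi(u^2+Q^2)},\qquad K_{Qy}(u,x)=-\frac1\pi\,\mathrm{Re}\,\frac{\sqrt{4g^2-x^2}}{(z-x)\sqrt{z^2-4g^2}},$$

$$\tilde p_Q=\mathrm{Re}\sqrt{z^2-4g^2},\qquad \tilde{\mathcal E}_Q=2\log\Big|\frac{z+\sqrt{z^2-4g^2}}{2g}\Big|,\qquad\check{\mathcal E}=\tilde{\mathcal E}_0 .$$

The kernel $K_Q$ is the Poisson kernel of the upper half-plane. Hence $\tilde{\mathcal E}_Q=\check{\mathcal E}\star K_Q$. We also have $s\star(K_{Q-1}+K_{Q+1})=K_Q$, with $K_0=\delta$.

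For $x\in I$ the kernel $\check K(x,v)$ vanishes if $v\in I$. Otherwise

$$-2\check K(x,v)=\frac{\sqrt{v^2-4g^2}}{\pi\,|v-x|\sqrt{4g^2-x^2}},$$

which is a probability density in $x$. Define $Hf=f$ on $I$ and $Hf=-2f\,\hat\star\,\check K$ outside $I$, and put $D=1-H$. Every value of $Hf$, and of $(Hf)\star K_Q$, is then an average of $f$ over $I$.

With $D$ acting on the second argument, the formulae derived in appendix B of [4] read

$$\check K_Q=DK_Q,\qquad \check K^\Sigma_Q=\check I_Q-K_{Qy}\,\hat\star\,\check I_0,\qquad \check I_Q=DK_\Gamma^{[Q+2]}, \tag{A.1}$$

where $K_\Gamma^{[n]}(u)=-\frac1{2\pi}\mathrm{Re}\,\psi\big(\frac{n+iu}2\big)$ and $\psi=\Gamma'/\Gamma$. Poisson's formula gives $K_\Gamma^{[n]}\star K_Q=K_\Gamma^{[n+Q]}$.

For $x\in I$ and $Q\ge1$ we have $r/C\le|z-x|\le Cr$. Write $J=d\tilde p_Q/du=\mathrm{Re}\,(1-4g^2/z^2)^{-1/2}$. The explicit expressions give

$$|K_{Qy}|\le\frac C{r^2},\qquad\int_I K_{Qy}(u,x)\,dx=1-J,\qquad 0<J\le C,\qquad\Big|t-2\log\frac rg\Big|\le\frac C{r^2}. \tag{A.2}$$

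Finally, for any non-increasing $F\ge0$, comparison with an area integral gives

$$\sum_{Q\ge1}\int du\,F(r)\le\pi\int_0^\infty F(r)\,r\,dr. \tag{A.3}$$

### A.2 The unbounded part of the dressing kernel

Let $z',r',t',J'$ refer to the point $(Q',u')$. Define $\Omega$ by

$$-2\big(\check K^\Sigma_{Q'}\star K_Q\big)(u',u)=\frac{J'}{2\pi}\,(t-t')_++\Omega_{Q'Q}(u',u). \tag{A.4}$$

We claim that

$$\sum_{Q'}\int du'\,r'^{\,\gamma-2}\,|\Omega_{Q'Q}(u',u)|\le Cr^\gamma,\qquad\gamma=0,\tfrac12. \tag{A.5}$$

For $\mathrm{Re}\,\zeta\ge1$ one has $\mathrm{Re}\,\psi(1+\zeta/2)=\log|\zeta/2|+O(1/|\zeta|)$. Together with the averaging property of $H$, this yields

$$(\check I_{Q'}\star K_Q)(u',u)=-\frac1{2\pi}\log\frac{|z-\bar z'|}{r'}+O\Big(\frac1{r'}+\frac1{|z-\bar z'|}\Big),$$

$$(\check I_0\star K_Q)(x,u)=-\frac1{2\pi}\log r+O(1),\qquad x\in I.$$

The error in the first formula is $O(1/Q')$. Put $\ell=\log\big(|z-\bar z'|/\max(r,r')\big)$. Inserting both formulae in (A.1) and using (A.2), we obtain

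$$-2\pi\,\check K^\Sigma_{Q'}\star K_Q=J'\log_+\frac r{r'}+\ell-(1-J')\log\min(r,r')+O(1/Q'). \tag{A.6}$$

The third term is $O(1/Q')$, because $1-J'=O(r'^{-2})$.

Next, $2\log_+(r/r')=(t-t')_++O(r'^{-2})$. Indeed, by (A.2) both functions vanish if $r<r'/C$, and otherwise they differ by $O(r^{-2}+r'^{-2})=O(r'^{-2})$. Therefore

$$|\Omega_{Q'Q}|\le C\big(1/Q'+|\ell|\big).$$

The first term contributes at most $C\sum Q'^{\,\gamma-2}<\infty$ to (A.5). For the second we distinguish three cases.

**Case I: $r'<r/2$.** Here $|\ell|\le Cr'/r$, and (A.3) gives $Cr^\gamma$.

**Case II: $r'>2r$.** Here $|\ell|\le Cr/r'$. Applying (A.3) to $\max(r',2r)^{\gamma-3}$ gives $Cr^\gamma$.

**Case III: $r/2\le r'\le2r$.** Here $|\ell|\le\log2+\log_+(2r/|u-u'|)$, whose integral over $|u'|\le2r$ is $O(r)$. There are at most $2r$ values of $Q'$, and $r'^{\,\gamma-2}\le Cr^{\gamma-2}$. The contribution is again at most $Cr^\gamma$.

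This proves (A.5). Formula (A.6) and the three estimates also hold for $Q=0$, with $r=\max(1,|u|)$. Consequently

$$\sum_{Q'}\big(|\Lambda_{Q'}|\star|\check K^\Sigma_{Q'}|\big)(u)\le C\,|\Lambda|_{-2}\log^2(2+|u|).$$

This justifies the interchanges of sums and convolutions in the dressing term below.

### A.3 Density of states

Put

$$N(t)=\sum_QQ^2\int_{\tilde{\mathcal E}_Q\le t}\frac{d\tilde p}{2\pi}=\frac1\pi\sum_{Q<\rho}Q^2\sqrt{\rho^2-Q^2},\qquad A(t)=\int_0^te^{-2t'}dN(t').$$

Both vanish for $t\le t_1$. The summand is unimodal in $Q$ and bounded by $\rho^3$. Comparison with the integral therefore gives $N=\rho^4/16+O(\rho^3)$.

For $t\ge t_1$ we have $\rho=ge^{t/2}(1-e^{-t})\ge e^{(t-t_1)/2}$. Hence $e^{-2t}N=\frac{g^4}{16}\big[1+O(e^{-(t-t_1)/2})\big]$. Integrating by parts,

$$A(t)=\frac{g^4}8\,(t-t_1)_++O(g^4), \tag{A.7}$$

uniformly in $t$.

## Appendix B. Eliminating the auxiliary Y-functions

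Throughout this appendix $\gamma$ is $0$ or $\frac12$.

### B.1 The linearized string equations

Put $n=M+1$ and $\kappa_M=1-n^{-2}$, so that $\kappa_0=0$. Consider

$$\xi_M=\big(\kappa_{M-1}\xi_{M-1}+\kappa_{M+1}\xi_{M+1}+f_M\big)\star s,\qquad M\ge1. \tag{B.1}$$

We show that for $\|f\|_{\gamma-2}<\infty$ this has a unique solution $\xi=\mathcal Gf$ with finite $\|\xi\|_\gamma$, and that

$$\|\mathcal Gf\|_\gamma\le4\,\|f\|_{\gamma-2}. \tag{B.2}$$

The kernel $s$ is positive with integral $\frac12$. In both $L^\infty$ and $L^1$, the homogeneous part of (B.1) is therefore majorized by the operator $(Tx)_M=\frac12(\kappa_{M-1}x_{M-1}+\kappa_{M+1}x_{M+1})$ on sequences. For $0\le p\le\frac32$,

$$(1-T)\,n^p=\Big[n^p-\frac{(n-1)^p+(n+1)^p}2\Big]+\frac{(n-1)^{p-2}+(n+1)^{p-2}}2\ \ge\ \frac18\,n^{p-2},$$

since the square bracket is at least $-\frac38(n-1)^{p-2}$ by Taylor's theorem. It follows that $\sum_{k\ge0}T^kn^{p-2}\le8n^p$. Taking $p=\gamma$ for $L^\infty$ and $p=\gamma+1$ for $L^1$, we see that the Neumann series converges for each $M$ and obeys (B.2).

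If $f=0$, the sequence $\|\xi_M\|_{L^\infty}/n$ tends to zero, so it attains its maximum. The strict inequality $Tn<n$ forces that maximum to vanish. This proves uniqueness.

### B.2 Strings and $y$-particles

Fix $\alpha$, and write $v=w+\sigma d$ and $\Lambda=\sigma l$. Define

$$m_M(x)=\log\Big(1+\frac{e^{-x}-1}{n^2}\Big),\qquad \nu_M(x)=m_M(x)+\frac x{n^2},\qquad\theta(x)=\log\frac{1-e^{ih_\alpha-\sigma x}}{1-e^{ih_\alpha}}.$$

Since $|1-e^{ih_\alpha}|=2\sigma$, the functions $n^2m_M$, $n^2\nu_M$ and $\theta$ are holomorphic and bounded in $|x|\le\frac12$, uniformly in $M$ and $h$. All three vanish at $x=0$, and $\nu_M$ vanishes to second order. Moreover,

$$\log\big(1+M(M+2)e^x\big)=2\log n+\kappa_Mx+\nu_M(x).$$

Eq. (2.3) says that $\log Y_\pm=\sigma(y\pm q)$, where

$$q=\frac12\sum_Ql_Q\star K_{Qy},\qquad y=-\frac12\sum_Ql_Q\star K_Q+\sum_M\frac{m_M(w_M+\sigma d_M)-m_M(w_M)}\sigma\star K_M .$$

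The $M=1$ fermionic sources in (2.2) and (2.1) differ by $\log(Y_-/Y_+)=-2\sigma q$. Let $(Sf)_M=f_{M-1}+f_{M+1}$, with $f_0=0$, and let $1_I$ be the indicator of $I$. By B.1, eqs. (2.1) and (2.2) are equivalent to

$$\begin{aligned}w&=\mathcal G\Big[S\nu(w)+\delta_{M1}1_I\big(\theta(y-q)-\theta(y+q)\big)\Big],\\ d&=\mathcal G\Big[S\,\frac{\nu(w+\sigma d)-\nu(w)}\sigma-l_{M+1}-2\delta_{M1}1_I\,q\Big].\end{aligned} \tag{B.3}$$

Write this as $X=\Phi(X,l)$, where $X=(w,d)$ and $\|X\|_\gamma=\max(\|w\|_\gamma,\|d\|_\gamma)$. Suppose $\|X\|_0\le c_1$ and $|l|_{-2}\le c_1$, with $c_1$ small. The following estimates are uniform in $\sigma$.

- Direct integration gives $\|l\|_{\gamma-2}\le C|l|_{\gamma-2}$.
- The derivatives of $\nu_M(w)$ and of $\sigma^{-1}[\nu_M(w+\sigma d)-\nu_M(w)]$ with respect to $w$ and $d$ are $O(c_1n^{-2})$.
- The derivatives of $\sigma^{-1}[m_M(w+\sigma d)-m_M(w)]$ are $O(n^{-2})$. Since $\sum n^{\gamma-2}<\infty$, the functions $y,q\in L^\infty(I)$ are $C$-Lipschitz with respect to $\|X\|_\gamma$ and $|l|_{\gamma-2}$. In particular they are $O(c_1)$.
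- The function $\theta(y-q)-\theta(y+q)$ has $y$-derivative $O(|q|)=O(c_1)$ and $q$-derivative $O(1)$, and $q$ does not depend on $X$.

Combining these with (B.2), we have $\Phi(0,0)=0$ and

$$\|\Phi(X,l)-\Phi(\hat X,\hat l)\|_\gamma\le Cc_1\|X-\hat X\|_\gamma+C\,|l-\hat l|_{\gamma-2}. \tag{B.4}$$

Take $C\ge1$, fix $c_1$ with $Cc_1\le\frac12$, and let $c_2\le c_1/(2C)$. For $|l|_{-2}\le c_2$ the map $\Phi(\cdot,l)$ is a contraction of the ball $\|X\|_0\le c_1$. Its unique fixed point obeys $\|X-\hat X\|_\gamma\le2C|l-\hat l|_{\gamma-2}$.

The auxiliary functions enter (2.4) and (2.5) through

$$\mathcal L_M=2\log\frac{(M+1)^2}{M(M+2)}+\mu_M,\qquad\mathcal L_\pm=\log4\sigma^2+\Theta_\pm,$$

where $\mu_M=\sum_\alpha m_M(v_M)$ and $\Theta_\pm=\sum_\alpha\theta(y\pm q)$. These vanish at $l=0$ and satisfy

$$\|\mu-\hat\mu\|_{\gamma-2}+\sup_I|\Theta_\pm-\hat\Theta_\pm|\le C\,|l-\hat l|_{\gamma-2}. \tag{B.5}$$

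For real $l$, uniqueness makes the two wings complex conjugate. Thus $\mu$ and $\Theta_\pm$ are real.

### B.3 $Q$-particles

Write $\log Y_Q=\log(16\sigma^2Q^2)-Lt+\eta_Q$, and set $\eta_0=\mu_0=\Lambda_0=0$. We use $\log(1+1/Y_Q)=\Lambda_Q-\log Y_Q$, $H1=1$ and $\tilde{\mathcal E}_Q=\check{\mathcal E}\star K_Q$. The constants and the terms proportional to $L$ then cancel in (2.4) and (2.5), leaving

$$\eta_Q=\big(\eta_{Q-1}+\eta_{Q+1}+f_Q\big)\star s+\delta_{Q1}\Big(B-2\sum_{Q'}\Lambda_{Q'}\star\check K^\Sigma_{Q'}\Big)\star s, \tag{B.6}$$

$$f_Q=\mu_{Q-1}-\Lambda_{Q-1}-\Lambda_{Q+1},\qquad B=1_I\Theta_-+\frac{1-1_I}2\,H(\Theta_-+\Theta_+)-D\sum_M\mu_M\star K_M .$$

The standard inverse kernel is

$$G_{Q'Q}=\sum_{j=1}^{\min(Q,Q')}K_{|Q-Q'|+2j-1}.$$

It obeys $G_{Q'Q}-(G_{Q',Q-1}+G_{Q',Q+1})\star s=\delta_{QQ'}s$, as one checks by Fourier transform, and $G_{1Q}=K_Q$.

The $L^\infty$ and $L^1$ bounds on $f_{Q'}$ together give $|f_{Q'}\star K_k|\le C\|f\|_{\gamma-2}\,Q'^{\,\gamma-1}/(Q'+k)$. Every $k$ occurring in $G_{Q'Q}$ has $Q'+k\ge\max(Q,Q')$. Therefore

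$$\sum_{Q'}|f_{Q'}|\star G_{Q'Q}\le C\|f\|_{\gamma-2}\sum_{Q'}Q'^{\,\gamma-1}\frac{\min(Q,Q')}{\max(Q,Q')}\le C\|f\|_{\gamma-2}\,Q^\gamma. \tag{B.7}$$

We now define

$$\mathcal R_Q[\Lambda]=\sum_{Q'}f_{Q'}\star G_{Q'Q}+B\star K_Q+\sum_{Q'}\Lambda_{Q'}\star\Omega_{Q'Q}. \tag{B.8}$$

This expression is linear in $(\Lambda,\mu,\Theta_\pm)$, so (A.5), (B.5) and (B.7) give (2.11). By (A.4), a solution of (B.6) is

$$\eta_Q=\sum_{Q'}\int\frac{d\tilde p_{Q'}}{2\pi}\,(t-t')_+\,\Lambda_{Q'}+\mathcal R_Q[\Lambda]. \tag{B.9}$$

By (A.2) and (A.3) it is $O(\log^2(2+r))$.

It is the only solution with $|\eta|_{1/2}<\infty$. To see this, let $\xi$ be the difference of two such solutions. Then $\xi_0=0$ and $\xi_Q=(\xi_{Q-1}+\xi_{Q+1})\star s$. The harmonic function $U_Q=\mathrm{Re}\,(1-iz)^{3/4}=U_0\star K_Q$ obeys the same recursion, and $U_Q\ge c_0|1-iz|^{3/4}$ with $c_0=\cos\frac{3\pi}8$.

Let $\tau=\sup|\xi_Q|/U_Q$. Starting from $|\xi_0|\le\tau(U_0-c_0)$, induction gives $|\xi_Q|\le\tau(U_Q-2^{-Q}c_0)$. If $\tau>0$, the supremum of $|\xi_Q|/U_Q$ over any bounded region is thus smaller than $\tau$. But this ratio tends to zero at infinity, a contradiction. Hence $\xi=0$.

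Eqs. (2.4) and (2.5) are therefore equivalent to (B.9). Define $\phi(t)$ as $(2-L)t$ plus the first term in (B.9). Then (B.9) becomes (2.9) and (2.10), which proves (i).

### B.4 Uniqueness and the bound on $\Delta$

Take two small solutions with the same $L$, and let $\beta=|\log Y-\log\hat Y|_{1/2}<\infty$. Since $d\Lambda/d\log Y=Y/(1+Y)\le\Lambda$,

$$|\Lambda_Q-\hat\Lambda_Q|\le\max(\Lambda_Q,\hat\Lambda_Q)\,|\log Y_Q-\log\hat Y_Q|. \tag{B.10}$$

Hence $|\Lambda-\hat\Lambda|_{-3/2}\le c_2\sigma\beta$.

We have $(t-t')_+\le2\log_+(Cr/r')$. By (A.3), the first terms of (B.9) for the two solutions differ by at most $Cc_2\beta\,r^{1/2}$. By (2.11), so do the second terms. Thus $\beta\le Cc_2\beta$, and $\beta=0$ if $c_2$ is small. We also take $c_2$ small enough that $|R|_0\le1$ for every small solution.

Now set $u=0$ in (2.9). The sequence $Q^2Y_Q(0)$ is bounded, and $e^{-2t}\ge g^4/(CQ^4)$. So $\phi$ is bounded above along a sequence $t\to\infty$. Since $\phi$ is convex, $\phi'\le0$ everywhere. It follows that $-E=\int_0^\infty\phi''dt$ is finite, and that $\Delta-2=-\phi'(\infty)\ge0$. This proves (ii).

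The last argument needs only that $R$ be bounded. By B.3 this is so whenever $Y_Q>0$ and the quantities $|\log Y|_{1/2}$, $|\Lambda|_{-2}$, $\|\mu\|_{-2}$ and $\sup|\Theta_\pm|$ are finite, however large. Since $E<0$, no such solution exists for $L\le2$, at any $g>0$ and $\sigma\neq0$.

## Appendix C. Solving the reduced equation

We write $a=\Delta-2$ and $b=L-2$.

### C.1 The differential equation at fixed $R$

Fix a real measurable $R$ with $|R|_0\le1$. Eqs. (2.9) and (2.10) take the form $\phi''=F_R(t,\phi)$. The function $F_R$ is non-negative and non-decreasing in $\phi$. It is Lipschitz in $\phi$ with a constant that is locally integrable in $t$, because finitely many $Q$ contribute on a bounded interval.

The initial value problem $\phi(0)=0$, $\phi'(0)=-b$ therefore has a unique global solution. It is convex, depends continuously on $b$, and equals $-bt$ on $[0,t_1]$. Where $\phi\le0$, eq. (A.2) gives $Y_Q\le C$, and hence

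$$C^{-1}\sigma^2e^\phi\,dA\le\phi''dt\le C\sigma^2e^\phi\,dA. \tag{C.1}$$

**Existence.** Let $a\ge0$ and $k>0$. Suppose $\phi(T)\le0$ and $\phi'(T)\le-a-2k$. As long as $\phi'\le-k$, eqs. (A.7) and (C.1) bound the increase of $\phi'$ after $T$ by $Ce^{\phi(T)}/(1-e^{-k})$. Consequently

$$Ce^{\phi(T)}<k(1-e^{-k})\quad\Longrightarrow\quad\phi'\le-a-k\ \text{ everywhere}. \tag{C.2}$$

Consider the set of $b$ for which $\phi'\le-a$ everywhere. It is closed and bounded below by $a$. By (C.2) with $T=0$, it contains $a+2k_0$ for some $k_0$ depending only on $g_0$. Let $b$ be its minimum.

Suppose that for this $b$ we had $\phi'(\infty)=-a-3k$ with $k>0$. Then the hypotheses of (C.2) would hold strictly at some large $T$. They would still hold for a slightly smaller $b$, contradicting minimality. Hence $\phi'(\infty)=-a$.

This solution satisfies $-bt\le\phi\le-at$ and $\int\phi''dt\le2k_0$. Since $\phi$ decreases, (C.1) gives $\sigma^2e^{\phi(t)}A(t)\le C$. By (A.7),

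$$t\,e^{\phi(t)}\le C'. \tag{C.3}$$

Here and below $C'$ may depend on $g$ and $\sigma$, but not on $a$ or $R$. In particular $\phi(\infty)=-\infty$.

**Maximum principle.** Let $\phi$ and $\hat\phi$ be solutions with data $(a,R)$ and $(\hat a,\hat R)$, and now put $\beta=|R-\hat R|_0$. Then

$$\phi-\hat\phi\le\beta+(\hat a-a)_+\,t. \tag{C.4}$$

Indeed, the left side minus the right side is non-positive at $t=0$ and has non-positive slope at infinity. Wherever it is positive we have $Y_Q\ge\hat Y_Q$, so it is convex there. It therefore cannot become positive. In particular, $(a,R)$ determines $\phi$ uniquely.

### C.2 The iteration

For the solution of C.1, eq. (A.2) gives $r^2Y_Q\le C\sigma^2g^4e^{\phi(t)}\le C\sigma\varepsilon$. If $\varepsilon_0$ is small, $\mathcal R[\Lambda]$ is therefore defined, and $|\mathcal R[\Lambda]|_0\le C\varepsilon\le1$. For two sets of data, (2.11) and (B.10) give

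$$\big|\mathcal R[\Lambda]-\mathcal R[\hat\Lambda]\big|_0\le C\sigma g^4\sup_{t\ge t_1}e^{\max(\phi,\hat\phi)}\big(\beta+|\phi-\hat\phi|\big). \tag{C.5}$$

If $a=\hat a$, the right side is at most $C\varepsilon\beta$ by (C.4). So $R\mapsto\mathcal R[\Lambda]$ is a contraction of the unit ball. By (i), its fixed point is a small solution with $L=2+b$ and $\Delta=2+a$. Conversely, by B.4 every small solution of dimension $\Delta$ is a fixed point in this ball.

The $n$-th iterate differs from the fixed point by at most $(C\varepsilon)^{n+1}$. By (C.4), $\log Y_Q$ differs by at most twice this amount. The same is true of $\log\Lambda_Q$, because $0\le d\log\Lambda/d\log Y\le1$. This gives the stated relative error in $E$.

Now compare the fixed points for two values $a,\hat a$ that obey (2.12). The left side of (C.5) equals $\beta$. Absorbing the terms of order $\varepsilon_0\beta$, we get

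$$\beta\le C\sup_t\,e^{\max(\phi,\hat\phi)}\big(|\phi-\hat\phi|-\beta\big)_+ . \tag{C.6}$$

By (C.3) and (C.4), $\beta\le C'|a-\hat a|$. Furthermore,

$$|L-\hat L|\,t_1=|\phi(t_1)-\hat\phi(t_1)|, \tag{C.7}$$

so (C.4) shows that $L(\Delta)$ is continuous. It is injective by (ii), and $L(\Delta)>\Delta$. On the half-line (2.12) it is therefore strictly increasing and unbounded. This proves (iii).

### C.3 Computing the energy

At the fixed point, $R$ and $Y_Q$ are uniformly $O(\varepsilon)$. Hence

$$\phi''dt=16\sigma^2\big[1+O(\varepsilon)\big]\,e^\phi\,dA. \tag{C.8}$$

Integrating and using $-bt\le\phi\le-at$ gives (2.13).

Next multiply (C.8) by $-2\phi'\ge0$ and integrate:

$$b^2-a^2=32\sigma^2\big[1+O(\varepsilon)\big]\int_{t_1}^\infty W\,dA,\qquad W=-\phi'e^\phi .$$

The function $W$ decreases to zero. It has $W(t_1)=be^{-bt_1}$ and $\int_{t_1}^\infty W\,dt=e^{-bt_1}$. We insert (A.7) and integrate its bounded error term by parts. This gives

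$$\int_{t_1}^\infty W\,dA=\frac{g^4}8\,e^{-bt_1}+O\big(g^4W(t_1)\big)=\frac{g^4}8\,e^{-bt_1}\big[1+O(b)\big],$$

which proves (2.14) and completes (iv).

### C.4 The critical point

If $\sigma g^4\le\varepsilon_0$, condition (2.12) holds for all $\Delta\ge2$. By (ii) and (iii), the lengths admitting a small solution then form exactly the half-line $[L_c,\infty)$, with $L_c=L(2)$.

At $a=0$, eq. (2.14) first gives $b=O(\sigma g^2)$, which is small because $\sigma g^2\le\sqrt{\varepsilon_0}$. It then gives

$$b=2\sigma g^2e^{-bt_1/2}\big[1+O(\sigma g^2)\big].$$

Since $t_1\le1/g$, we have $bt_1=O(\sigma g)$. Expanding the exponential yields $b=2\sigma g^2-2\sigma^2g^4t_1+O(\sigma^2g^4)$. With $t_1=-2\log g+O(1)$, this is (2.15).

It remains to find the slope at fixed $g$ and $h$. Let $\phi$ be the critical solution, and let $\hat\phi$ be the solution with $\hat a\downarrow0$. Put $\chi=(\phi-\hat\phi-\beta)_+$. By (C.4) and its proof, $\chi$ is convex, and

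$$0\le\chi\le\hat a\,t,\qquad\hat\phi\le\phi+\beta,\qquad|\phi-\hat\phi|\le\beta+\chi .$$

Where $\chi>0$ we have $\hat Y_Q\le e^{-\chi}Y_Q$. As $Y_Q\le C$, this implies $\chi''\ge C^{-1}\chi\,\phi''$ for $t\le1/\hat a$. Convexity gives $\chi(t)\ge t\,\chi(T)/T$ for $t\ge T$. Therefore

$$\hat a\ \ge\ \int_T^{1/\hat a}\chi''dt\ \ge\ \frac{\chi(T)}{CT}\int_T^{1/\hat a}t\,\phi''dt .$$

For the critical solution $\int_0^\infty t\,\phi''dt=-\phi(\infty)=\infty$. Hence $\chi(T)=o(\hat a)$ for every fixed $T$.

Applying (C.1) and (A.7) on $[t/2,t]$ shows that $te^{\phi(t)}\to0$, because $\phi''$ is integrable. Eq. (C.6) gives

$$\beta\le C\chi(T)+C\hat a\,\sup_{t\ge T}\,te^{\phi(t)} .$$

Letting first $\hat a\to0$ and then $T\to\infty$, we obtain $\beta=o(\hat a)$. By (C.7), $(\hat L-L_c)\,t_1\le\beta+\chi(t_1)=o(\hat a)$. Thus

$$\frac{E(\hat L)-E(L_c)}{\hat L-L_c}=\frac{\hat a}{\hat L-L_c}-1\ \longrightarrow\ +\infty,$$

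which completes the proof of (v).
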